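# Random lifts of Ramanujan graphs are nearly Ramanujan for every covering number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $d$-regular graph on $m$ vertices whose nontrivial eigenvalues are at most $\lambda$ in absolute value, and let $\rho=2\sqrt{d-1}$. Lubetzky, Sudakov and Vu bounded the nontrivial eigenvalues of a random $n$-lift of $G$ by $C(\lambda\vee\rho)\log\rho$, for $n$ large compared with $m$. We prove the sharp bound $(1+o(1))(\lambda\vee\rho)$ as $mn\to\infty$, uniformly over all $d$, all $G$ and all $n\ge2$. We also determine the exponent of the probability of a new outlier eigenvalue for a fixed base graph, and the size of base graph at which Friedman's conjecture on lifts stops holding.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. Write $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$ for the eigenvalues of the adjacency matrix $A_G$, and put $\lambda(G)=\max_{i\ge2}|\lambda_i(G)|$. Throughout, $d\ge3$ and $\rho=2\sqrt{d-1}$.

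A random $n$-lift $H$ of an $m$-vertex graph $G$ replaces each vertex by a fibre of $n$ vertices, and each edge by an independent uniform perfect matching between two fibres. Let $P$ be the projection onto the functions that sum to zero on every fibre, and put $\lambda_{\rm new}(H)=\|A_HP\|$. For regular $G$ we have $\lambda(H)=\lambda(G)\vee\lambda_{\rm new}(H)$.

### Previous results

Lubetzky, Sudakov and Vu [LSV] proved that $\lambda(H)\le C(\lambda(G)\vee\rho)\log\rho$ with probability $1-O(n^{-100})$, when $G$ is $d$-regular and $n\ge m^{3/2}$. The best later results that I know fall into three regimes.

**Large covering number.** For fixed $G$ and $n\to\infty$, the bound on $\lambda_{\rm new}$ was improved to $O(\sqrt d)$ by Addario-Berry and Griffiths [AG], to $\rho+1$ by Puder [Pu], and to $\rho+o(1)$ by Friedman and Kohler [FK] and Bordenave [Bo]. Bordenave and Collins [BC] treated irregular $G$, completing the proof of Friedman's conjecture.

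Chen, Garza-Vargas, Tropp and van Handel [CGTV] obtained polynomial rates. Their failure probability is about $m/n$, so it requires $n\gg m$. The exact order of the failure probability is known for Ramanujan base graphs [FK] and for a single vertex with loops [CGTV].

**Large degree.** Bandeira and Ding [BD] proved that, for $G$ of maximum degree $d$ and $0<\varepsilon\le1/2$,
$$\mathbb E\lambda_{\rm new}(H)\le2(1+\varepsilon)\sqrt d+C\sqrt{\log(mn)/\log(1+\varepsilon)}.\tag{1}$$
This is sharp when $d\gg\log(mn)$.

**Small covering number.** For 2-lifts and cyclic lifts, Agarwal, Chandrasekaran, Kolla and Madan [ACKM] proved $\lambda_{\rm new}=O(\lambda)$, where $\lambda=\lambda(G)\vee\sqrt d$. They obtained $\lambda+O(\sqrt d)$ when $\lambda\le d/\log d$.

Mohanty, O'Donnell and Paredes [MOP] reached $\rho+o(1)$ for 2-lifts, assuming that every ball of some radius $r\gg(\log\log m)^2$ contains at most one cycle. This was extended to certain abelian lifts in [JMOPT].

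None of these results shows that a random 2-lift or 3-lift of an arbitrary large Ramanujan graph of fixed degree satisfies $\lambda(H)\le\rho+o(1)$.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $G$ be any $d$-regular graph on $m$ vertices, let $n\ge2$, and put $N=mn$. With probability at least $1-CN^{-1/4}$, a random $n$-lift $H$ satisfies
$$\lambda_{\rm new}(H)\le\Big(1+C\frac{(\log\log N)^4}{(\log N)^2}\Big)\big(\lambda_2(G)\vee\rho\big).$$

Thus the factor $C\log\rho$ of [LSV] becomes $1+o(1)$, and no relation between $d$, $m$ and $n$ is needed. This is optimal. For fixed $d$, the inherited eigenvalues and the Alon–Boppana bound give the matching lower bound, so
$$\lambda(H)=(\lambda(G)\vee\rho)+o(1)\quad\text{with high probability as }mn\to\infty.$$

The main step applies to a more general model. Orient the edges of $G$. A *centred weighting of dimension $D$* is a family of independent random $D\times D$ matrices $U_e$, each taking finitely many values, with $\|U_e\|\le1$ and $\mathbb EU_e=0$. Let $A_U$ be the Hermitian block matrix with blocks $U_{uv}=U_e$ and $U_{vu}=U_e^*$ for $e=uv$, and zero blocks elsewhere. The restriction of $A_H$ to the range of $P$ has this form, with $D=n-1$.

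**Theorem 2.** For every $d$ and $\varepsilon>0$ there is $c>0$ with the following property. If $G$ is $d$-regular on $m$ vertices and $\lambda\ge\lambda_2(G)\vee1$, then every centred weighting satisfies
$$\mathbb P\big(\|A_U\|>\lambda+\varepsilon\big)\le mD\,e^{-cm}.$$

This covers lifts whose matchings are uniform in any transitive subgroup of $S_n$. In particular, a random abelian lift of a large Ramanujan graph, of any order up to $e^{cm/2}$, has $\lambda_{\rm new}\le\rho+\varepsilon$ with high probability. An exponential restriction on the order is necessary for abelian groups [ACKM].

The last theorem adds information even when $G$ is fixed. The *excess* of a graph $F$ is $|E(F)|-|V(F)|$. We say that $F$ *immerses* in $G$ if some homomorphism $F\to G$ is injective on the neighbourhood of each vertex. Define:

- $\tau_G(t)$: the least excess of a connected $F$ that immerses in $G$ and has $\|A_F\|>t$, or $\infty$ if there is none;
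- $\tau_d$: the least excess of a connected $F$ of maximum degree at most $d$ with $\|A_F\|>\rho$.

**Theorem 3.** In the following statements $n\to\infty$ and $t\ge1$.

(a) Fix $d$, an integer $\tau\ge1$ and $\varepsilon>0$. Uniformly over $m$-vertex graphs $G$ of maximum degree at most $d$ with $\tau_G(t)\ge\tau$,
$$\mathbb P(\lambda_{\rm new}(H)>t+\varepsilon)\le m\,n^{-\tau+o(1)}.$$

(b) If $G$ and $t$ are fixed and $1\le\tau_G(t)<\infty$, then for every sufficiently small fixed $\varepsilon>0$,
$$\mathbb P(\lambda_{\rm new}(H)>t+\varepsilon)=n^{-\tau_G(t)+o(1)}.$$

(c) We have $\lfloor(d-1)/2\rfloor\le\tau_d\le d/2+O(\sqrt d)$. Fix $d$ and $\delta>0$. Every $d$-regular $G$ with $m\le n^{\tau_d-\delta}$ satisfies $\lambda_{\rm new}(H)\le\rho+o(1)$ with high probability. This fails for suitable $d$-regular graphs once $m/n^{\tau_d}\to\infty$.

For example, for fixed $d\ge203$ and $n\ge m^{3/2}$, we get $\lambda_{\rm new}\le\rho+\varepsilon$ with the same probability $1-O(n^{-100})$ as in [LSV].

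We do not improve the polynomial convergence rate of [CGTV] where it applies. We also do not address the conjecture in [LSV] that lifts are exactly Ramanujan with positive probability.

### Method and notation

Section 2 proves an operator inequality comparing $A_U$ with small balls of $G$. Section 3 deduces tail bounds, which handle small $n$. Section 4 handles large $n$ using a Poincaré inequality for switchings. Apart from textbook facts, the only outside result used is (1), and only for $d\ge\log^7N$.

Several ingredients are borrowed: the Hoeffding decomposition, IMS localization, and the Chebyshev proof of resolvent decay [DMS]. Conditioning on the absence of "tangles" is due to Friedman [Fr]. Switching the boundary edges of a ball is inspired by the local resampling of Bauerschmidt, Huang and Yau [BHY].

We write $B(x,r)$ for a ball, so $|B(x,r)|\le d^{r+1}$. We write $A[S]$ for a principal submatrix and $A_{S,S'}$ for a rectangular one. If $G$ is $d$-regular and $\lambda\ge\lambda_2(G)\vee0$, then $A_G\preceq\lambda+\frac dm\mathbf 1\mathbf 1^{\mathsf T}$. By Perron–Frobenius,
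$$\|A_G[S]\|\le\lambda+d|S|/m.\tag{2}$$
The Chebyshev polynomial $\mathsf T_R$ is bounded by $1$ on $[-1,1]$ and increases on $[1,\infty)$. For $0<\varepsilon\le1$ we have $\cosh\sqrt\varepsilon\le1+\varepsilon$, so
$$\mathsf T_R(1+\varepsilon)\ge\tfrac12e^{R\sqrt\varepsilon}.\tag{3}$$

## 2. An operator inequality

Let $G$ have maximum degree at most $d$, and put $A=A_G$. Fix an integer $R\ge2$ and a number $\theta\ge1$ with
$$\|A[B(a,2R)]\|\le\theta\quad\text{for all vertices }a.$$

Realize a centred weighting on a finite product space $\Omega=\prod_e\Omega_e$, with $U_e$ depending only on coordinate $e$. On the Hilbert space $\bigoplus_{x\in V(G)}L^2(\Omega;\mathbb C^D)$ define
$$(\mathbf Af)_x=\sum_{y\sim x}U_{xy}f_y,\qquad(\mathbf Nf)_x=\sum_{e\in E_x}Q_ef_x.$$
Here $E_x=\{e:\operatorname{dist}(x,e)\le R+1\}$, and $Q_e=1-\mathbb E_e$, where $\mathbb E_e$ averages over coordinate $e$. The $Q_e$ are commuting orthogonal projections. Also $Q_e$ commutes with multiplication by $U_{e'}$ and $U_{e'}^*$ for $e'\ne e$.

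**Proposition 4.** If $\varepsilon,\eta\in(0,1]$ and $\eta\ge10d^3\varepsilon^{-2}e^{-R\sqrt\varepsilon}$, then
$$\mathbf A\preceq(1+\varepsilon)\theta+\eta\mathbf N.$$

The hypothesis $\mathbb EU_e=0$ enters only through the next lemma.

**Lemma 5.** Let $W$ be a self-adjoint contraction, and let $f=h+g$ with $\langle h,g\rangle=\langle h,Wh\rangle=0$. For $s\ge1$,
$$(1+s^2)\langle f,Wf\rangle\le2s\|f\|^2+2(s^2-1)\big(s\|g\|^2-\operatorname{Re}\langle g,Wf\rangle\big).$$

*Proof.* Put $X=\operatorname{Re}\langle g,Wh\rangle$, $Y=\langle g,Wg\rangle$ and $Z=\|h\|^2+s^2\|g\|^2-2sX$. Then
$$Z\pm s^2Y=\langle h\mp sg,(1\pm W)(h\mp sg)\rangle\ge0,$$
so $Z\ge s^2|Y|$. The right side of the claimed inequality minus the left side equals
$$2sZ-(3s^2-1)Y\ge(2s^3-3s^2+1)|Y|=(s-1)^2(2s+1)|Y|\ge0.\qquad\square$$

*Proof of Proposition 4.* Suppose that the top eigenvalue $z$ of $\mathbf A-\eta\mathbf N$ exceeds $(1+\varepsilon)\theta$. Let $f$ be a unit eigenvector, and put $\psi(x)=\|f_x\|^2$. Then
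$$z\le d,\qquad z-\theta\ge\varepsilon,\qquad\langle f,\mathbf Nf\rangle\le d/\eta.$$
We will construct a nonnegative matrix $\mathcal L$ for which $\psi$ is nearly a subsolution, while squares of local Green functions are nearly supersolutions. Comparing them gives a contradiction.

**Step 1: local Green functions.** For a vertex $a$, let
$$F^a=(z-A[B(a,2R)])^{-1}\delta_a=\sum_{j\ge0}z^{-j-1}A[B(a,2R)]^j\delta_a,$$
extended by zero. Then $F^a\ge0$ and $F^a(a)\ge1/z$. The spectral theorem gives $\|F^a\|^2\le F^a(a)/\varepsilon$.

The polynomial $\big(1-\mathsf T_R(x/\theta)/\mathsf T_R(z/\theta)\big)/(z-x)$ has degree $R-1$. By (3), it approximates $1/(z-x)$ on $[-\theta,\theta]$ to within $\sigma:=2\varepsilon^{-1}e^{-R\sqrt\varepsilon}$. Hence
$$\big\|F^a\,1_{\{\operatorname{dist}(a,\cdot)\ge R\}}\big\|\le\sigma\le\frac{\eta\varepsilon}{5d^3}.\tag{4}$$

**Step 2: the matrix $\mathcal L$.** Fix an edge $e=\{u,v\}$. Let
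$$O=\{x:1\le\operatorname{dist}(x,e)\le R\},\qquad\partial=\{x:\operatorname{dist}(x,e)=R+1\}.$$
The set $e\cup O\cup\partial$ lies in both $B(u,2R)$ and $B(v,2R)$. In particular, $\Gamma=(z-A[O])^{-1}$ exists and has nonnegative entries. Write
$$K=z-A_{e,O}\Gamma A_{O,e}=\begin{pmatrix}\alpha_u&-\beta\\-\beta&\alpha_v\end{pmatrix},\qquad s_u=\frac{\alpha_u}{1+\beta},\quad s_v=\frac{\alpha_v}{1+\beta}.$$
Here $\beta\ge0$. The matrix $K-A[e]$ is a Schur complement of the positive definite matrix $z-A[e\cup O]$. Therefore $0<s_u,s_v\le z$ and $s_us_v>1$. Moreover,
$$K-\operatorname{diag}(s_u,s_v)=\beta\begin{pmatrix}s_u&-1\\-1&s_v\end{pmatrix}\succeq0.\tag{5}$$
All these quantities depend on $e$. For a function $\phi$ on $V(G)$, define
$$\ell_e(\phi)=\frac{s_u\phi(u)+s_v\phi(v)}{1+s_us_v},\qquad(\mathcal L\phi)(x)=\sum_{e\ni x}\ell_e(\phi).$$

**Step 3: $\psi$ is nearly a subsolution.** Put $c_e=\operatorname{Re}\langle f_u,U_{uv}f_v\rangle$. Pairing the eigenvalue equation at $x$ with $f_x$ gives
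$$z\psi(x)\le\sum_{e\ni x}c_e.\tag{6}$$

Fix $e=\{u,v\}$, and let $g=Q_ef$ and $I(x)=\|g_x\|$. Let $W$ be the part of $\mathbf A$ coming from $e$. It is a self-adjoint contraction on the $u$ and $v$ components.

Pair the eigenvalue equation at $x$ with $g_x$. We have $\langle g_x,(\mathbf Nf)_x\rangle\ge0$, and $\langle g_x,U_{xy}f_y\rangle=\langle g_x,U_{xy}g_y\rangle$ whenever $\{x,y\}\ne e$. For $x\notin e$ this gives $zI(x)\le(AI)(x)$. Hence, entrywise,
$$I_O\le\Gamma A_{O,e}I_e+\Gamma A_{O,\partial}I_\partial,$$
where subscripts denote restrictions. Adding the paired equations at $u$ and $v$ gives
$$z\|I_e\|^2\le I_e^{\mathsf T}A_{e,O}I_O+\operatorname{Re}\langle g,Wf\rangle.$$
Combining the last two displays with (5),
$$s_uI(u)^2+s_vI(v)^2-\operatorname{Re}\langle g,Wf\rangle\le I_e^{\mathsf T}A_{e,O}\Gamma A_{O,\partial}I_\partial.\tag{7}$$

Expanding $\Gamma$ as a sum over walks shows that the $(u,y)$ entry of $A_{e,O}\Gamma A_{O,\partial}$ is at most $z^2F^u(y)$, and likewise for $v$. By (4), both rows have norm at most $d^2\sigma$. So the right side of (7) is at most
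$$r_e:=d^2\sigma\sum_{x:\,e\in E_x}\|Q_ef_x\|^2.$$

Put $s=\sqrt{s_us_v}$ and $\kappa=(s_u/s_v)^{1/4}$. Apply Lemma 5 to $\tilde f=(\kappa f_u,\kappa^{-1}f_v)$, decomposed as $\mathbb E_e\tilde f+Q_e\tilde f$. The condition $\langle\mathbb E_e\tilde f,W\mathbb E_e\tilde f\rangle=0$ holds because $\mathbb EU_e=0$. The rescaling changes neither $\langle f,Wf\rangle=2c_e$ nor $\langle g,Wf\rangle$, while $s\kappa^2=s_u$ and $s\kappa^{-2}=s_v$. The lemma and (7) therefore give
$$c_e\le\ell_e(\psi)+r_e.$$
Put $\xi(x)=\sum_{e\ni x}r_e$. By (6) and (4),
$$(z-\mathcal L)\psi\le\xi,\qquad\|\xi\|_1=2d^2\sigma\langle f,\mathbf Nf\rangle\le\tfrac25\varepsilon.\tag{8}$$

**Step 4: $(F^a)^2$ is nearly a supersolution.** Write $F=F^a$. Call $e=\{u,v\}$ *near* if $u,v\in B(a,R)$, and *far* otherwise.

If $e$ is near, then $zF\ge AF$ on $e\cup O$, so $F_O\ge\Gamma A_{O,e}F_e$. Substituting this into $zF(u)\ge(AF)(u)$ gives $\alpha_uF(u)\ge(1+\beta)F(v)$. Thus $s_uF(u)\ge F(v)$, and similarly $s_vF(v)\ge F(u)$. Expanding
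$$\big(s_uF(u)-F(v)\big)\big(s_vF(v)-F(u)\big)\ge0$$
yields $\ell_e(F^2)\le F(u)F(v)$.

At every vertex $x$ we have $zF(x)^2-\sum_{y\sim x}F(x)F(y)=F(a)\delta_a(x)$. Consequently $M_a:=F^2/F(a)$ satisfies
$$(z-\mathcal L)M_a\ge\delta_a-\mathcal E_a,\qquad\mathcal E_a(x):=\frac1{F(a)}\sum_{e\ni x,\ e\text{ far}}\ell_e(F^2).$$
Both ends of a far edge are at distance at least $R$ from $a$, and the coefficients of $\ell_e$ are at most $z/2$. So Step 1 gives $\|\mathcal E_a\|_1\le z^2d\sigma^2\le\frac12$ and $\|M_a\|_1\le1/\varepsilon$.

**Step 5: comparison.** Inequalities in this step are entrywise. Let $M$ and $\mathcal E$ have columns $M_a$ and $\mathcal E_a$, and put $M'=M\sum_{j\ge0}\mathcal E^j$. Then $M'\ge0$, its column sums are at most $2/\varepsilon$, and $(z-\mathcal L)M'\ge\mathrm{Id}$.

The vector $w=M'\mathbf1$ is therefore positive and satisfies $\mathcal Lw<zw$. So $\mathcal L$ has spectral radius less than $z$, and $0\le(z-\mathcal L)^{-1}\le M'$. By (8),
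$$1=\|\psi\|_1\le\|M'\xi\|_1\le\tfrac45,$$
a contradiction. $\square$

## 3. Tail bounds and proof of Theorem 2

For $S\subseteq E(G)$, let $f_S=\prod_{e\in S}Q_e\prod_{e\notin S}\mathbb E_e\,f$. These components are orthogonal and sum to $f$. Let $\Pi_k$ project onto the components with $|S|\le k$.

The operator $\mathbf A$ maps the range of $\Pi_j$ into that of $\Pi_{j+1}$. So $\mathbf A^kw=(\Pi_k\mathbf A\Pi_k)^kw$ for every deterministic vector $w$. Summing squared norms over an orthonormal basis of $\mathbb C^{mD}$ gives
$$\mathbb E\operatorname{tr}A_U^{2k}\le mD\,\|\Pi_k\mathbf A\Pi_k\|^{2k}.\tag{9}$$

**Corollary 6.** In the setting of Section 2, let $0<\varepsilon\le1$, and let $k\ge1$ be an integer with $10d^3k\le\varepsilon^3e^{R\sqrt\varepsilon}$. Then
$$\mathbb P\big(\|A_U\|>(1+3\varepsilon)\theta\big)\le mD\,e^{-k\varepsilon/2}.$$

*Proof.* Apply Proposition 4 to $U$ and to $-U$, with $\eta=\varepsilon/k$. Since $\Pi_k\mathbf N\Pi_k\preceq k$, we get $\|\Pi_k\mathbf A\Pi_k\|\le(1+2\varepsilon)\theta$. Now use (9), Markov's inequality and $(1+2\varepsilon)/(1+3\varepsilon)\le e^{-\varepsilon/4}$. $\square$

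*Proof of Theorem 2.* We may assume $\lambda\le d$. Let $\gamma\in(0,\frac12)$ be small in terms of $d$ and $\varepsilon$. Choose $R$ so that Proposition 4 applies with $(\gamma,\gamma^2)$ in place of $(\varepsilon,\eta)$. Put
$$r=2R+\lceil2/\gamma\rceil,\qquad\delta=\frac{\gamma}{2d^{r+2}},\qquad k=\lfloor\delta m\rfloor.$$
If $k=0$, the theorem is trivial for $c\le\delta\log2$, so assume $k\ge1$. By (2), any union $Y$ of at most $2k$ balls of radius $r$ has $\|A[Y]\|\le\lambda+\gamma$. In particular we may take $\theta=\lambda+\gamma$.

Let $f$ be a unit vector in the range of $\Pi_k$. Choose a random set $\Lambda$ containing each edge independently with probability $\gamma$. Let $\mathbf A_\Lambda$ be obtained by setting $U_e=0$ for $e\in\Lambda$. For $T\subseteq\Lambda$, put
$$f^T=\sum_{S:\,S\cap\Lambda=T}f_S.$$
This vanishes unless $|T|\le k$. Since $\mathbf A_\Lambda$ commutes with $Q_e$ for every $e\in\Lambda$,
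$$(1-\gamma)\langle f,\mathbf Af\rangle=\mathbb E_\Lambda\sum_{T\subseteq\Lambda}\langle f^T,\mathbf A_\Lambda f^T\rangle.\tag{10}$$

Fix $\Lambda$ and $T$. Let
$$\vartheta(x)=\min\{\pi/2,\ \gamma(\operatorname{dist}(x,T)-R-1)_+\},$$
with $\operatorname{dist}(x,\emptyset)=\infty$. Put $g^T=(\cos\vartheta)f^T$ and $h^T=(\sin\vartheta)f^T$. For adjacent $x,y$ we have $1-\cos(\vartheta(x)-\vartheta(y))\le\gamma^2$. Hence
$$\langle f^T,\mathbf A_\Lambda f^T\rangle\le\langle g^T,\mathbf A_\Lambda g^T\rangle+\langle h^T,\mathbf A_\Lambda h^T\rangle+d\gamma^2\|f^T\|^2.$$
The vector $g^T$ is supported within distance $r$ of $T$, so the first term is at most $\theta\|g^T\|^2$. By Proposition 4 applied to $\mathbf A_\Lambda$, the second is at most $(1+\gamma)\theta\|h^T\|^2+\gamma^2\langle h^T,\mathbf Nh^T\rangle$.

Now $h^T_x=0$ unless $T\cap E_x=\emptyset$. Therefore
$$\mathbb E_\Lambda\sum_T\langle h^T,\mathbf Nh^T\rangle\le\sum_{x,S}\|(f_S)_x\|^2\,|S\cap E_x|\,(1-\gamma)^{|S\cap E_x|}\le\frac1\gamma.$$
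Substituting into (10),
$$(1-\gamma)\langle f,\mathbf Af\rangle\le(1+\gamma)(\lambda+\gamma)+\gamma+d\gamma^2.$$
The same holds for $-\mathbf A$. For small $\gamma$ we obtain $\|\Pi_k\mathbf A\Pi_k\|\le\lambda+\varepsilon/2$. Since $k\ge\delta m/2$, the theorem follows from (9) and Markov's inequality. $\square$

## 4. Large covering numbers

**Proposition 7.** For each integer $\tau\ge1$ there is $C_\tau\ge1$ with the following property. Let $G$ have $m$ vertices and maximum degree at most $d$, and let $t\ge1$ satisfy $\tau_G(t)\ge\tau$. Suppose that $0<\varepsilon\le1$ and that the integers $L\ge1$ and $k\ge2$ satisfy
$$d^{C_\tau L}\le n,\qquad8dk\le e^{L\sqrt\varepsilon}.$$
Then
$$\mathbb P\big(\lambda_{\rm new}(H)>(1+3\varepsilon)t\big)\le m\,n^{-\tau}d^{C_\tau L}+mn\,e^{-k\varepsilon/2}.$$

In this section $A=A_H$, and implied constants depend only on $\tau$. We take $C_\tau$ so large that $n$ is large and every factor $d^{O(L)}$ below is at most $n^{1/100}$. Put
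$$p(x)=\mathsf T_L(x/t),\qquad r=(4L+3)(\tau+1),\qquad\ell=2r+1.$$

### 4.1 Good lifts

A cycle is *short* if its length is at most $\ell$. A lift is *good* if both of the following hold.

- **(G1)** There are no $\tau+1$ short cycles that are linearly independent over $\mathbb F_2$ and pairwise within distance $\ell$.
- **(G2)** Each fibre has at most $n^{2/3}$ vertices on short cycles.

**Probability of being good.** If (G1) fails, then $H$ has a connected subgraph with at most $h=(2\tau+1)\ell$ edges and excess exactly $\tau$. There are at most $md^{O(L)}$ such graphs equipped with a homomorphism to $G$: choose a plane spanning tree, its image, and $\tau+1$ further edges. One with $v$ vertices has at most $n^v(n-h)^{-v-\tau}\le2n^{-\tau}$ copies over that homomorphism in expectation.

For (G2), the number of vertices of a given fibre on short cycles has expectation at most $d^{O(L)}$. It depends on $d^{O(L)}$ of the permutations, and a transposition changes it by at most $d^{O(L)}$. Expose these permutations one value at a time. By Azuma's inequality, the number exceeds $n^{2/3}$ with probability at most $e^{-n^{1/4}}$. Altogether,
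$$\mathbb P(H\text{ is not good})\le m\,n^{-\tau}d^{O(L)}.\tag{11}$$

**Local norms.** Let $Z$ be the set of vertices from which two distinct nonbacktracking walks of length at most $L+1$ reach the same endpoint. If $x\in Z$, then $B(x,L+1)$ contains a short cycle. Write $1_Y$ for the coordinate projection onto a set $Y$. We claim that in a good lift,
$$\|p(A)1_Y\|\le1\quad\text{if $Y=Z$ or $Y$ is a ball of radius }L.\tag{12}$$

The cycle space of an induced ball of radius $r$ is spanned by the fundamental cycles of a breadth-first tree, which are short. By (G1), the ball has cycle rank at most $\tau$, so its excess is less than $\tau$. It immerses in $G$, so its norm is at most $t$.

Let $Y^+$ be the $L$-neighbourhood of $Y$. Then $p(A)1_Y=p(A[Y^+])1_Y$, so it suffices to show that each component of $H[Y^+]$ lies in a ball of radius $r$. This is clear when $Y$ is a ball.

Suppose that the component of $H[Z^+]$ containing $y$ leaves $B(y,r)$. It then contains vertices $y_i$ at distance $(4L+3)i$ from $y$, for $0\le i\le\tau$. The balls $B(y_i,2L+1)$ are disjoint, lie in $B(y,r)$, and each contain a cycle. This contradicts the bound on the cycle rank and proves (12).

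**Switchings.** Let $e=uv$ and $e'=u'v'$ be distinct oriented edges over the same oriented edge of $G$. *Switching* them replaces them by $uv'$ and $u'v$, giving another lift $H'$.

Suppose that $H$ is good and that $e'$ is at distance more than $\ell$ from $e$ and from every short cycle. We show that $H'$ is good. Consider a path or cycle of length at most $\ell$ in $H'$ that uses a new edge, say $uv'$, and follow it onward from $v'$. It cannot reach $u$ or $v$, which are too far away. It cannot reach $u'$, because $e'$ is on no short cycle. So it is a path, and it ends within distance $\ell$ of $e'$ in $H$.

Consequently, all short cycles of $H'$, and all paths of length at most $\ell$ between them, belong to $H$. So $H'$ is good. Together with (G2), this gives:

> **(S)** In a good lift, each fibre has at most $n^{0.7}$ vertices in $Z$. For each edge $e$, at most $n^{0.7}$ choices of $e'$ give a switched lift that is not good.

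### 4.2 A moment inequality

Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $|\cdot|$ for the Euclidean norm. Put
$$X=A^kp(A)P,\qquad\mathsf M=\mathbb E\big[1_{\rm good}\|X\|_2^2\big],\qquad\mathsf M'=\mathbb E\big[1_{\rm good}\|A^{k-1}P\|_2^2\big].$$
We prove that
$$\mathsf M\le8d^2k^2\,\mathsf M'.\tag{13}$$

For an ordered pair $(x,x')$ in a common fibre, let $b_{xx'}=\delta_x-\delta_{x'}$. Since $\sum b_{xx'}b_{xx'}^{\mathsf T}=2nP$,
$$\|X\|_2^2=\frac1{2n}\sum_{(x,x')}|Xb_{xx'}|^2.\tag{14}$$
Call $(x,x')$ *admissible* if $x,x'\notin Z$ and the balls $B(x,L+1)$ and $B(x',L+1)$ are disjoint. For good $H$ we split (14) into three parts. We repeatedly use $|Xb_{xx'}|^2\le2|X\delta_x|^2+2|X\delta_{x'}|^2$.

**Part 1: inadmissible pairs.** By (S), a vertex outside $Z$ has at most $2n^{0.7}$ inadmissible partners. By (12), these pairs contribute at most
$$2\|X1_Z\|_2^2+4n^{-0.3}\|X\|_2^2\le2\|A^kP\|_2^2+\tfrac16\|X\|_2^2.$$

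**Part 2: admissible pairs, coordinates in $B(x,L)\cup B(x',L)$.** By symmetry, these contribute at most
$$\frac2n\sum_{(x,x')}\sum_{a\in B(x,L)}\big(X_{ax}^2+X_{ax'}^2\big)\le2\sum_a|1_{B(a,L)}X\delta_a|^2+\frac{2d^{L+1}}n\|X\|_2^2.$$
By (12), this too is at most $2\|A^kP\|_2^2+\frac16\|X\|_2^2$.

**Part 3: admissible pairs, remaining coordinates.** Fix $(x,x')$, and consider all lifts, good or not, in which this pair is admissible. Let $j$ range over the nonbacktracking walks of length $L+1$ in $G$ starting at the vertex below $x$. Let $e_j$ and $e_j'$ be the last edges of the lifts of $j$ from $x$ and $x'$. Let $\sigma_j$ switch these two edges.

The $\sigma_j$ preserve admissibility and both balls of radius $L$. They are commuting involutions. Applying all of them is the same as relabelling $H$ by the fibre-preserving involution that exchanges the trees $B(x,L)$ and $B(x',L)$ and fixes all other vertices.

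Let $\Phi(H)$ be the restriction of $1_{\rm good}Xb_{xx'}$ to the complement of these two balls. The relabelling preserves goodness, fixes this complement, and exchanges $x$ with $x'$. It therefore changes $\Phi$ to $-\Phi$. Thus $\Phi$ has mean zero on every orbit of the group generated by the $\sigma_j$.

By the Poincaré inequality on the discrete cube, the contribution of Part 3 to $\mathsf M$ is at most
$$\frac1{8n}\,\mathbb E\sum_{(x,x')\text{ admissible}}\ \sum_j|\Phi(H)-\Phi(\sigma_jH)|^2.\tag{15}$$

First consider terms in which exactly one of $H$ and $\sigma_jH$ is good. The two possibilities contribute equally, so suppose $H$ is the good one. Given $x$ and $j$, (S) allows at most $n^{0.7}$ choices of $x'$, and the same holds with $x$ and $x'$ exchanged. These terms therefore contribute at most $d^{L+1}n^{-0.3}\mathsf M\le\mathsf M/6$.

Now consider terms in which both lifts are good. Group them by the ordered pair of oriented edges $(e_j,e_j')=(uv,u'v')$. Let $A'$ be the switched adjacency matrix, and put $Y=A^k-A'^k$.

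Walks of length at most $L$ from $x$ or $x'$ avoid the switched edges, so $p(A)b_{xx'}=p(A')b_{xx'}$. Hence
$$|\Phi(H)-\Phi(\sigma_jH)|\le|Yp(A)b_{xx'}|.$$
Within a group we have $x\in B(u,L)$ and $x'\in B(u',L)$. By admissibility, either of $x,x'$ determines the triple $(x,x',j)$. So by (12) the sum over the group is at most
$$2\|Yp(A)1_{B(u,L)}\|_2^2+2\|Yp(A)1_{B(u',L)}\|_2^2\le4\|Y\|_2^2.$$

Put $\Delta=A-A'=b_{uu'}b_{vv'}^{\mathsf T}+b_{vv'}b_{uu'}^{\mathsf T}$. Write $Y$ and $\Delta$ using an eigenbasis of $A$ on the left and one of $A'$ on the right. The scalar inequality $(a^k-b^k)^2\le k^2(a-b)^2(a^{2k-2}+b^{2k-2})$ then gives
$$\|Y\|_2^2\le k^2\big(\|A^{k-1}\Delta\|_2^2+\|A'^{k-1}\Delta\|_2^2\big).$$
The two terms contribute equally in expectation, because switching is a measure-preserving involution. Also,
$$\|A^{k-1}\Delta\|_2^2=2|A^{k-1}b_{uu'}|^2+2|A^{k-1}b_{vv'}|^2.$$
Summed over all pairs of edges, this is at most $8dn\|A^{k-1}P\|_2^2$. So these terms contribute at most $8dk^2\mathsf M'$ to (15).

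Adding the three parts and using $\|A\|\le d$, we obtain
$$\mathsf M\le\tfrac12\mathsf M+(4d^2+8dk^2)\mathsf M'.$$
Since $d\ge3$ and $k\ge2$, this implies (13).

### 4.3 Proof of Proposition 7

Let $\nu$ be the expected counting measure of the absolute values of the new eigenvalues, restricted to good lifts. Its mass is at most $mn$. With $K=8d^2k^2$, inequality (13) reads
$$\int x^{2k-2}\big(x^2p(x)^2-K\big)\,d\nu(x)\le0.$$
For $x>z:=(1+\varepsilon)t$, (3) gives $x^2p(x)^2\ge2K$. Therefore
$$\int_{x>z}x^{2k-2}\,d\nu\le\int_{x\le z}x^{2k-2}\,d\nu\le mn\,z^{2k-2}.$$
It follows that
$$\nu\big(x>(1+\varepsilon)z\big)\le mn(1+\varepsilon)^{2-2k}\le mn\,e^{-k\varepsilon/2}.$$
Since $(1+\varepsilon)^2\le1+3\varepsilon$, this and (11) prove the proposition. $\square$

## 5. Proofs of Theorems 1 and 3

**Lemma 8.** $\lfloor(d-1)/2\rfloor\le\tau_d\le d/2+O(\sqrt d)$.

*Proof.* Put $q=\sqrt{d-1}$. Trees of maximum degree at most $d$ have norm at most $2q$. Let $F$ be connected, with maximum degree at most $d$ and excess $j$, where $0\le j\le(d-3)/2$. Let $D_x\ge2$ denote degrees in its 2-core, so that $\sum_x(D_x-2)=2j$.

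Set $h(x)=\sqrt{D_x}$ on the core, and divide $h$ by $q$ at each step into the attached trees. Off the core, $A_Fh\le2qh$. At a core vertex $x$, Cauchy–Schwarz bounds the contribution of its core neighbours $y$ to $(A_Fh)(x)/h(x)$ by
$$\Big(\sum_yD_y\Big)^{1/2}\le\sqrt{D_x+2j+2}\le\sqrt{D_x+q^2}\le q+\frac{D_x-1}q.$$
The other neighbours contribute at most $(d-D_x)/q=q-(D_x-1)/q$. So $A_Fh\le2qh$ everywhere, and $\|A_F\|\le\rho$. This proves the lower bound.

For the upper bound, put $\mu=\lfloor q\rfloor+1$. Attach infinite trees to $K_{\mu+2}$ to make it $d$-regular. The function $\mu^{-\operatorname{dist}(\cdot,K_{\mu+2})}$ is a square-summable eigenfunction with eigenvalue $\mu+q^2/\mu>2q$. A large finite truncation therefore has norm greater than $\rho$. Its excess is $(\mu+2)(\mu-1)/2=d/2+O(\sqrt d)$. $\square$

### Proof of Theorem 1

By enlarging $C$, we may assume that $N$ is large. Put $\lambda=\lambda_2(G)\vee\rho$.

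**Case 1: $d<\log^7N$ and $n<m^2$.** Here $m>N^{1/3}$. Take
$$R=\Big\lfloor\frac{\log m}{4\log d}\Big\rfloor,\qquad\varepsilon=\Big(\frac{40\log\log N}{R}\Big)^2,\qquad k=\Big\lceil\frac{4\log N}{\varepsilon}\Big\rceil.$$
For an absolute constant $c>0$ we have $c\log N/\log\log N\le R\le\log N$. Hence
$$\log^{-2}N\le\varepsilon=O\big((\log\log N)^4/\log^2N\big),\qquad k\le5\log^3N.$$
It follows that $10d^3k\varepsilon^{-3}\le50\log^{30}N\le e^{R\sqrt\varepsilon}$. By (2) we may take $\theta=\lambda+d^2/\sqrt m$. Corollary 6, with $D=n-1$, gives the required bound with probability at least $1-1/N$.

**Case 2: $d<\log^7N$ and $n\ge m^2$.** Here $n\ge N^{2/3}$. By Lemma 8, $\tau_G(\rho)\ge1$. Apply Proposition 7 with $\tau=1$, $t=\rho$ and
$$L=\Big\lfloor\frac{\log n}{10C_1\log d}\Big\rfloor.$$
Define $\varepsilon$ and $k$ as in Case 1, with $L$ in place of $R$. The same estimates on $\varepsilon$ and $k$ hold, and they imply $8dk\le e^{L\sqrt\varepsilon}$. The failure probability is at most $mn^{-0.9}+1/N\le2N^{-1/4}$.

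**Case 3: $d\ge\log^7N$.** Inequality (1), with $\varepsilon=\log^{-2}N$, gives $\mathbb E\lambda_{\rm new}\le(1+O(\log^{-2}N))\rho$.

We use the following concentration inequality [BLM, Theorem 6.7]. Let $Z$ be a function of independent variables, and let $Z_e$ be its infimum over the $e$-th variable. If $\sum_e(Z-Z_e)^2\le V$ always, then $\mathbb P(Z>\mathbb EZ+s)\le e^{-s^2/(2V)}$.

Take $Z=\lambda_{\rm new}=|\langle y,A_Uy\rangle|$, where $y$ is an extremal unit vector. Testing with the same $y$ shows that $Z-Z_e\le4|y_u||y_v|$ for $e=uv$. So we may take $V=8$. The choice $s=4\sqrt{\log N}$ gives the required bound with probability at least $1-1/N$. $\square$

### Proof of Theorem 3

(a) We may assume $m\le n^\tau$, $t\le d$ and $\varepsilon\le1$. Apply Proposition 7 with $L=\lceil\sqrt{\log n}\rceil$, $k=\lceil\log^2n\rceil$, and $\varepsilon/(3d)$ in place of $\varepsilon$.

(b) The upper bound is (a). For the lower bound, put $\tau=\tau_G(t)$. Choose $F$ attaining this minimum, together with an immersion in $G$, and let $0<\varepsilon<\|A_F\|-t$. Let $W$ count the embeddings of $F$ in $H$ over this immersion.

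By local injectivity, every injective placement of the vertices of $F$ in their fibres prescribes a partial matching over each edge of $G$. Hence $\mathbb EW=(1+o(1))n^{-\tau}$.

Two embeddings have boundedly many possible overlap patterns. Their union is either two disjoint copies of $F$ or a connected graph containing $F$. In both cases its excess is at least $\tau$. Thus $\mathbb EW^2=O(n^{-\tau})$, and
$$\mathbb P(W>0)\ge\frac{(\mathbb EW)^2}{\mathbb EW^2}\ge c\,n^{-\tau}.\tag{16}$$

If $W>0$, let $y$ be the unit Perron vector of a copy of $F$, extended by zero. Then $\langle y,A_Hy\rangle\ge\|A_F\|$ and $|(1-P)y|^2\le|V(F)|/n$. For large $n$ it follows that
$$\lambda_{\rm new}(H)\ge\|A_F\|-\|A_G\|\,|V(F)|/n>t+\varepsilon.$$

(c) The bounds on $\tau_d$ are Lemma 8. The positive statement follows from (a), since $\tau_G(\rho)\ge\tau_d$.

For the converse, take a graph attaining $\tau_d$ and embed it in a fixed $d$-regular graph $G_0$. Let $G$ be a disjoint union of copies of $G_0$. Their lifts are independent. By (16) and the estimate following it, for some fixed $\varepsilon>0$ each has a new eigenvalue of absolute value above $\rho+\varepsilon$ with probability at least $cn^{-\tau_d}$. If $m/n^{\tau_d}\to\infty$, at least one of them does so with probability tending to $1$. $\square$

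## References

[ACKM] N. Agarwal, K. Chandrasekaran, A. Kolla, V. Madan, *On the expansion of group-based lifts*, arXiv:1311.3268.

[AG] L. Addario-Berry, S. Griffiths, *The spectrum of random lifts*, arXiv:1012.4097.

[BC] C. Bordenave, B. Collins, *Eigenvalues of random lifts and polynomials of random permutation matrices*, Ann. of Math. 190 (2019).

[BD] A. S. Bandeira, Y. Ding, *The spectral norm of random lifts of matrices*, Electron. Commun. Probab. 26 (2021); arXiv:2006.06505.

[BHY] R. Bauerschmidt, J. Huang, H.-T. Yau, *Local Kesten–McKay law for random regular graphs*, Comm. Math. Phys. 369 (2019).

[BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[Bo] C. Bordenave, *A new proof of Friedman's second eigenvalue theorem and its extension to random lifts*, arXiv:1502.04482.

[CGTV] C.-F. Chen, J. Garza-Vargas, J. A. Tropp, R. van Handel, *A new approach to strong convergence*, arXiv:2405.16026.

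[DMS] S. Demko, W. F. Moss, P. W. Smith, *Decay rates for inverses of band matrices*, Math. Comp. 43 (1984).

[FK] J. Friedman, D. Kohler, *The relativized second eigenvalue conjecture of Alon*, arXiv:1403.3462; and *On the relativized Alon second eigenvalue conjecture VI: sharp bounds for Ramanujan base graphs*, arXiv:1911.05775.

[Fr] J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. 195 (2008).

[JMOPT] F. G. Jeronimo, T. Mittal, R. O'Donnell, P. Paredes, M. Tulsiani, *Explicit abelian lifts and quantum LDPC codes*, arXiv:2112.01647.

[LSV] E. Lubetzky, B. Sudakov, V. Vu, *Spectra of lifted Ramanujan graphs*, arXiv:0911.4148.

[MOP] S. Mohanty, R. O'Donnell, P. Paredes, *Explicit near-Ramanujan graphs of every degree*, arXiv:1909.06988.
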